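# Exact Edge Breathers and Their Frequency Threshold in the β-Fermi-Pasta-Ulam-Tsingou Dimer Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fermi-Pasta-Ulam-Tsingou (FPUT) chain with alternating stiffnesses $1\pm\gamma$ and a softening cubic force. Its Dirac solitons and the associated edge states were previously obtained from a formal continuum limit for small $\gamma$, and numerically. We prove that exact, time-periodic, exponentially localized edge states exist for every $0<\gamma<1$, with no smallness assumption on the amplitude. For boundaries ranging from fixed to free, they exist at every gap frequency below an explicit threshold, provided that the third harmonic lies above the phonon bands. For a fixed end the threshold is exactly the midgap frequency, whether or not the linear chain has a topological edge mode. These states have smaller action than every bulk breather. For small $\gamma$ the threshold is sharp: at and above it no such state exists. Finally, we prove that the bulk and edge states of least action converge to Dirac solitons and their truncations as $\gamma\to0$.

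## I. Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. In diatomic FPUT chains they have been constructed near the uncoupled limit [1] and near the band edges [2]. Variational methods give periodic motions of infinite chains without a small parameter [3–5]. All these results concern chains with no boundary.

A second line of work concerns narrow band gaps, where breather envelopes obey nonlinear Dirac (NLD) equations. Formal reductions are available for photonic lattices [6], for dimers with onsite nonlinearity [7], and for FPUT dimers [8,9]. For the periodic nonlinear Schrödinger (NLS) equation on the line, Dirac solitons have been constructed rigorously [10].

A third line concerns boundaries. Nonlinear surface modes of diatomic chains were studied in [11], and topological edge modes of mechanical dimers were continued numerically to large amplitude in [12]. Rigorous work on finite FPUT dimers is perturbative, and follows a linear mode until its frequency nears a band edge [13]. Closest to the present paper is the work of Chaunsali, Kevrekidis, Frantzeskakis and Theocharis [8]. They truncated the Dirac soliton at a boundary and found two kinds of edge states. *Nonlinearity-modified* states continue a linear topological mode, while *nonlinearity-induced* states have no linear limit. Their analysis assumes a small gap and weak nonlinearity, keeps one temporal harmonic, and is supported by numerics.

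Here we treat the lattice itself, with all harmonics and an arbitrary gap. Our main results are the existence of edge breathers below an explicit frequency $\Omega_*$ (Theorem 2) and the sharpness of $\Omega_*$ for small gaps (Theorem 3). To our knowledge, there is no earlier existence proof for the nonlinearity-induced states of this lattice, or for either family throughout this frequency range.

We use a dual variational principle, which was applied to the $\beta$-FPUT model in [14], and the concentration-compactness scheme of Lions [15]. The idea of testing an interface problem with a distant bulk ground state comes from Dohnal, Plum and Reichel [16], who studied the NLS equation below its spectrum. The new ingredient is an exact comparison of Green's functions inside the finite gap. Below $\Omega_*$ it has the same sign for every harmonic.

Section II sets up the model and its linear theory. Section III treats the infinite lattice, and Section IV the semi-infinite one. Section V takes the continuum limit, and Section VI lists open problems. The longer calculations are in the Appendices.

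## II. Model Setup

We scale the displacements so that the cubic coefficient is $-1$. Bond $j$ joins particles $j$ and $j+1$, and

$$\ddot x_j=F_j-F_{j-1},\qquad F_j=k_jr_j-r_j^3,\qquad r_j=x_{j+1}-x_j. \tag{1}$$

Here $k_j=a=1+\sigma\gamma$ for even $j$ and $k_j=b=1-\sigma\gamma$ for odd $j$, with $0<\gamma<1$ and $\sigma=\pm1$. The semi-infinite chain consists of the particles $j\ge1$, tied to a wall by the force

$$F_0=(1-\alpha)(ax_1-x_1^3),\qquad 0\le\alpha\le1. \tag{2}$$

Thus $\alpha=0$ is a fixed end and $\alpha=1$ is a free end.

Let $\Omega$ be the frequency, $\lambda=\Omega^2$ and $\tau=\Omega t$. All functions of $\tau$ below are antiperiodic, $x(\tau+\pi)=-x(\tau)$, so they contain only odd harmonics. We write $\|x_j\|=\max_\tau|x_j|$ and $\|x\|_\infty=\sup_j\|x_j\|$. The pairing $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_p$ sum over $j$ and average over $\tau$. A *breather* is a nonzero antiperiodic solution with $\sum_j\|x_j\|^2<\infty$.

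Put $(Dx)_j=r_j$, $K=D^TkD$ and $L=K+\lambda\partial_\tau^2$. Equation (1) becomes

$$Lx=D^T(Dx)^3. \tag{3}$$

The semi-infinite chain obeys the same equation with operators $D_\alpha,K_\alpha,L_\alpha$. Here $(D_\alpha x)_0=(1-\alpha)^{1/4}x_1$, and $K_\alpha$ acts as $K$ subject to the boundary condition

$$Bx:=x_0-\alpha x_1=0.$$

For a breather of either chain we set

$$N(x)=\|Dx\|_4^4=\langle x,Lx\rangle.$$

This is four times the action, that is, the mean potential energy minus the mean kinetic energy. Since $\|x_j\|$ is bounded by a constant times the mean of $|x_j''|$, Eq. (1) gives

$$\|x\|_\infty\le C\,(N^{1/4}+N^{3/4}). \tag{4}$$

The spectrum of $K$ is $[0,2-2\gamma]\cup[2+2\gamma,4]$. We call $\Omega$ *admissible* if $|\lambda-2|<2\gamma$ and $3\Omega>2$. The second condition holds throughout the gap when $\gamma\le7/9$. The threshold frequency is

$$\Omega_*^2=\lambda_*=2-\frac{8\sigma\gamma\alpha}{a(1+\alpha^2)+\sqrt{a^2(1-\alpha^2)^2+4b^2\alpha^2}}. \tag{5}$$

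As $\alpha$ goes from $0$ to $1$, $\lambda_*$ moves from the midgap value $2$ to the band edge $2-2\sigma\gamma$. The three boundaries of [8] are the following.

| Boundary | $(\sigma,\alpha)$ | $\lambda_*$ | Linear edge mode |
|---|---|---|---|
| Fixed, stiff wall spring | $(+1,0)$ | $2$ | yes |
| Fixed, soft wall spring | $(-1,0)$ | $2$ | no |
| Free, soft spring removed | $(-1,1)$ | $2+2\gamma$ | no |

Let $\Lambda$ lie in the gap or in $(4,\infty)$. Let $\varphi$ be the real solution of $K\varphi=\Lambda\varphi$ with $\varphi_{j+2}=z\varphi_j$, $|z|<1$ and $\varphi_0^2+\varphi_1^2=1$. Define

$$\tilde\varphi_j=\varphi_{1-j},\qquad w=a(\varphi_0^2-\varphi_1^2),\qquad p=\frac{(B\varphi)(B\tilde\varphi)}{w}.$$

**Lemma 1.** *We have $w\ne0$. The kernels of $G=(K-\Lambda)^{-1}$ and, if $B\varphi\neq0$, of $G_\alpha=(K_\alpha-\Lambda)^{-1}$ are*

$$G(i,j)=\frac{\tilde\varphi_{\min(i,j)}\,\varphi_{\max(i,j)}}{w},\qquad G_\alpha(i,j)=G(i,j)-\frac{p}{(B\varphi)^2}\,\varphi_i\varphi_j. \tag{6}$$

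1. *In the gap, $p$ has the sign of $\Lambda-\lambda_*$.*
2. *For $\Lambda>4$ we have $p<0$. Moreover, $|p|w^2\ge c/\Lambda$ for large $\Lambda$.*
3. *In the gap, $B\varphi=0$ exactly when $\sigma=+1$, $\alpha<1$ and $\Lambda=\lambda_*$. This is the only linear edge mode.*
4. *For $\Lambda>4$, both kernels are bounded by $(\Lambda-4)^{-1}\big(2/(\Lambda-2)\big)^{|i-j|}$.*

The proof is in Appendix A. On the harmonic $e^{im\tau}$, the operator $L$ acts as $K-m^2\lambda$. Summing over odd $m$, we see that for admissible $\Omega$ the inverse $L^{-1}$ has a kernel that is continuous in $\tau$ and satisfies

$$|L^{-1}(i,j;\tau-\tau')|\le Ce^{-c|i-j|}. \tag{7}$$

The same holds for $L_\alpha$, except at the frequency of the linear edge mode. The constants are locally uniform in $\lambda$. A bounded solution of $Lx=h$ with bounded $h$ equals $L^{-1}h$, as one checks harmonic by harmonic.

Every breather at such a frequency is exponentially localized. Indeed, (3) and (7) give $\|x_j\|\le C\sum_ie^{-c|i-j|}\|x_i\|^3$, and $\|x_i\|\to0$. Multiply by $\min(e^{c|j|/2},T)$, absorb the terms with large $|i|$ into the left side, and let $T\to\infty$. Also, $L$ is negative on the harmonics $|m|\ge3$, while $\langle x,Lx\rangle>0$. So the first harmonic is nonzero, and $\Omega$ is the fundamental frequency.

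## III. Infinite lattice

### A. Dual variational problem

For functions $f$ on the bonds, define

$$I(f)=\|f\|_{4/3}^{4/3},\qquad Q(f)=\langle D^Tf,L^{-1}D^Tf\rangle,\qquad N_{\rm b}=\inf_{Q(f)>0}\frac{I(f)^3}{Q(f)^2}. \tag{8}$$

We define $Q_\alpha$ and the edge level $N_{\rm e}$ in the same way, using $D_\alpha$ and $L_\alpha$. By (7), $|Q|\le CI^{3/2}$, so both levels are positive.

If $x$ is a breather, then $f=(Dx)^3$ has $Q=I=N(x)$, and hence $N(x)\ge N_{\rm b}$. Conversely, a minimizer of (8) satisfies $DL^{-1}D^Tf=c\,f^{1/3}$ with $c>0$. After rescaling $f$ so that $c=1$, the function $x=L^{-1}D^Tf$ is a breather with $N(x)=N_{\rm b}$. We call it a *ground state*. The same statements hold for $N_{\rm e}$.

**Lemma 2.** *Consider either chain, and let $\lambda_n\to\lambda$, where (7) holds at $\lambda$. Let $f^n\ne0$ have bounded $I(f^n)$, and put $x^n=L^{-1}D^Tf^n$ at $\lambda_n$. Suppose that each $f^n_j$ is either $0$ or $(Dx^n)_j^3$. Then $\|x^n\|_\infty\ge c>0$.*

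*Choose any sites $j_n$ with $\inf_n\|x^n_{j_n}\|>0$. Along a subsequence, and after even shifts that keep $j_n$ bounded, $(x^n,f^n)$ converges site by site to a pair $(x,f)$ with $x=L^{-1}D^Tf$ and*

$$0<Q(f)=I(f)\le\liminf I(f^n).$$

*The limit belongs to the semi-infinite chain if that chain was used and the original $j_n$ stay bounded. Otherwise it belongs to the infinite chain.*

*Proof.* By (7), $\|x^n\|_\infty\le C\|f^n\|_{4/3}$ and $\|x^n\|_\infty\le C\|x^n\|_\infty^3$. So $\|x^n\|_\infty$ is bounded above and below. The equation then bounds $\partial_\tau^2x^n$, and the Arzelà-Ascoli theorem gives a bounded limit $x\ne0$ with $Lx=D^Tf$. Each $f_j$ is $0$ or $(Dx)_j^3$, so $Q(f)=\langle f,Dx\rangle=I(f)$. Fatou's lemma gives the last inequality. ∎

### B. Bulk breathers

The next result is of the type obtained by linking methods in [3,4]. We prove it because the level $N_{\rm b}$ is needed below.

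**Theorem 1.** *For every $0<\gamma<1$ and every admissible $\Omega$, the infinite chain has a ground state. Moreover $N_{\rm b}\le C\gamma$, with an absolute constant $C$.*

*Proof.* Any finitely supported sequence $\chi$ on the bonds satisfies

$$L(\cos\tau\,D^T\chi)=D^Tf,\qquad f=\cos\tau\,(kDD^T-\lambda)\chi. \tag{9}$$

Put $\delta=2+2\gamma-\lambda<4\gamma$ and $\ell=\lceil1/\delta\rceil$. Let $\chi$ vanish on the soft bonds and equal $(-1)^n(1-|n|/\ell)_+$ on the $n$th stiff bond. On stiff bonds, $DD^T\chi=2\chi$ and $f=\delta\chi\cos\tau$. On soft bonds, $f=(1-\gamma)\cos\tau\,DD^T\chi=O(1/\ell)$. Hence $Q\ge\delta\sum\chi_j^2\ge c$ and $I\le C\delta^{1/3}$, which gives $N_{\rm b}\le C\delta$.

Now restrict (8) to functions supported on $|j|\le n$. There $Q$ is weakly continuous, because its kernel is continuous, so the restricted infimum is attained for large $n$. After rescaling, the minimizers $f^n$ satisfy the hypotheses of Lemma 2, and $I(f^n)\to N_{\rm b}$. Their limit has $I^3/Q^2=I\le N_{\rm b}$, so it minimizes (8). ∎

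## IV. Semi-infinite lattice

We call a breather of the semi-infinite chain an *edge breather* if $N(x)<N_{\rm b}$. This inequality binds the state to the wall: by Lemma 2, a sequence of breathers whose peaks move away from the wall has $\liminf N\ge N_{\rm b}$.

### A. Edge breathers below the threshold

**Theorem 2.** *Let $0<\gamma<1$, $\sigma=\pm1$ and $0\le\alpha\le1$. For every admissible $\Omega<\Omega_*$ we have $N_{\rm e}<N_{\rm b}$, and $N_{\rm e}$ is attained by an exponentially localized edge breather.*

In particular, both fixed ends support edge breathers whenever $\max(2-2\gamma,4/9)<\Omega^2<2$. The free end of the table supports them at every admissible frequency.

*Proof.* We place a bulk ground state far from the wall and cut off its tail. We show that the gain from the wall exceeds the loss from the cut.

*Step 1: the loss.* Let $x$ be a fixed bulk ground state, shifted to the right by $2n$ sites. Put

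$$\varepsilon^2=\sum_{j\le1}\|x_j\|^2,$$

so that $\varepsilon\to0$ as $n\to\infty$. The constants below do not depend on $n$.

We have $\varepsilon>0$. Indeed, if $x_0=x_1=0$, then (1) gives $br_1-r_1^3=0$. Continuity and antiperiodicity force $r_1=0$, and induction gives $x=0$.

Split $f=(Dx)^3$ into $f^+$, supported on the bonds $j\ge1$, and the remainder $f^-$. Then $\sum_j\|f_j^-\|\le C\varepsilon^3$, and

$$I(f^+)\le N_{\rm b},\qquad Q(f^+)=N_{\rm b}-2\langle f^-,Dx\rangle+Q(f^-)\ge N_{\rm b}-C\varepsilon^4. \tag{10}$$

By (7), the function $y=L^{-1}D^Tf^+$ satisfies $\sum_j\|y_j-x_j\|\le C\varepsilon^3$.

*Step 2: the gain.* Write $y_j=\sum_my_{j,m}e^{im\tau}$ and $Y_m=|y_{0,m}|^2+|y_{1,m}|^2$. The source $h=D^Tf^+$ is supported on the sites $j\ge1$. So (6), at $\Lambda=m^2\lambda$, gives

$$y_{j,m}=\frac{\tilde\varphi_j}{w}\sum_{i\ge1}\varphi_ih_{i,m}\qquad(j\le1). \tag{11}$$

Since $\tilde\varphi_0^2+\tilde\varphi_1^2=1$, the second formula in (6) yields

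$$Q_\alpha(f^+)-Q(f^+)=\sum_{m\ \rm odd}\frac{-p\,w^2}{(B\varphi)^2}\bigg|_{\Lambda=m^2\lambda}Y_m\ \ge\ c\sum_m\frac{Y_m}{m^2}. \tag{12}$$

Here we used $(B\varphi)^2\le2$ and Lemma 1. The coefficient is positive for $|m|=1$ because $\lambda<\lambda_*$, and for $|m|\ge3$ because $m^2\lambda>4$.

*Step 3: comparison.* By (11), $|y_{j,m}|\le Ce^{-c|j|}Y_m^{1/2}$ for $j\le1$, uniformly in $m$. Therefore

$$\varepsilon\le C\sum_mY_m^{1/2}+C\varepsilon^3\le C\Big(\sum_mm^2Y_m\Big)^{1/2}+C\varepsilon^3.$$

For large $n$ we absorb the last term and apply the Cauchy-Schwarz inequality:

$$\varepsilon^4\le C\Big(\sum_m\frac{Y_m}{m^2}\Big)\Big(\sum_mm^6Y_m\Big). \tag{13}$$

The last factor is the mean of $(y_0''')^2+(y_1''')^2$, and it tends to zero as $n\to\infty$. To see this, differentiate (1): every $\tau$-derivative of the unshifted ground state is bounded and tends to zero as $|j|\to\infty$. Now apply (7) to $y'''=L^{-1}D^T(f^+)'''$.

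Thus the gain (12) exceeds any fixed multiple of $\varepsilon^4$ for large $n$. With (10) we obtain $Q_\alpha(f^+)>N_{\rm b}\ge I(f^+)$, and so $N_{\rm e}<N_{\rm b}$.

*Step 4: compactness.* Minimize over functions supported on the bonds $0\le j\le n$, as in Theorem 1, and apply Lemma 2. A limit on the infinite chain would give $N_{\rm b}\le N_{\rm e}$, which is false. So the limit belongs to the semi-infinite chain and attains $N_{\rm e}$. ∎

### B. Sharpness of the threshold

For $\lambda>\lambda_*$, the first harmonic in (12) changes sign and the others do not. One might expect the higher harmonics to shift the threshold slightly. For small gaps they do not shift it at all.

**Theorem 3.** *There is $\gamma_0>0$ with the following property. Let $\gamma<\gamma_0$, $\sigma=\pm1$ and $0\le\alpha\le1$, and let $\Omega\ge\Omega_*$ lie in the gap. Then every breather of the semi-infinite chain has $N(x)>N_{\rm b}$. Hence, for $\gamma<\gamma_0$, an edge breather of gap frequency $\Omega$ exists if and only if $\Omega<\Omega_*$.*

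The proof is in Appendix B. It turns a breather of the semi-infinite chain into a bulk test function with a smaller quotient (8).

### C. Nonlinearity-modified and nonlinearity-induced states

The two families of [8] are distinguished by their behavior at the threshold.

**Theorem 4.** *Let $\alpha<1$ and $3\Omega_*>2$, and let $x$ be edge ground states with $\lambda\uparrow\lambda_*$.*

1. *If $\sigma=+1$, then $\|x\|_\infty=O\big((\lambda_*-\lambda)^{1/2}\big)$. Moreover, $x/\|x\|_2$ approaches the normalized linear edge mode, up to a time shift.*
2. *If $\sigma=-1$, then $\|x\|_\infty$ stays bounded away from zero. If also $\gamma<\gamma_0$, then $N_{\rm e}\to N_{\rm b}(\lambda_*)$ and $x$ tends to zero at each fixed site. Along subsequences, suitable shifts of $x$ converge to a bulk ground state of frequency $\Omega_*$.*

*Proof.* If $\sigma=+1$, then $\lambda_*$ is a simple isolated eigenvalue of $K_\alpha$. Take $f=\cos\tau$ on one bond where the eigenmode has nonzero strain, and $f=0$ elsewhere. Then $Q_\alpha(f)\ge c/(\lambda_*-\lambda)$ near $\lambda_*$, so $N_{\rm e}\le C(\lambda_*-\lambda)^2$. Equation (4) gives the amplitude bound.

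Let $\Pi$ be the orthogonal projection onto the span of $\varphi\cos\tau$ and $\varphi\sin\tau$, with $\varphi$ the eigenmode. The operator $L_\alpha^{-1}(1-\Pi)$ stays bounded as $\lambda\uparrow\lambda_*$. Hence $\|x-\Pi x\|_2\le C\|x\|_\infty^2\|x\|_2$, which proves part 1.

If $\sigma=-1$, then (7) holds at $\lambda_*$ and Lemma 2 applies. It gives the lower bound on the amplitude. The level $N_{\rm b}$ is upper semicontinuous in $\lambda$, being an infimum of continuous functions. So every limit in Lemma 2 is a breather with $N\le\liminf N_{\rm e}\le\limsup N_{\rm e}\le N_{\rm b}(\lambda_*)$. For $\gamma<\gamma_0$, Theorem 3 excludes a limit on the semi-infinite chain. The limit is therefore a bulk ground state, and the inequalities are equalities. ∎

## V. Continuum limit

Fix $\mu\in(-1,1)$ and put $\lambda=2+2\gamma\mu$. Following [8], we group the particles into cells joined by a soft spring. Thus $(\xi_{1,n},\xi_{2,n})$ is $(x_{2n},x_{2n+1})$ if $\sigma=-1$, and $(x_{2n+1},x_{2n+2})$ if $\sigma=+1$. In the variable $s=2\gamma n$, the stationary NLD system of [8] reads

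$$\psi_1'=-(1+\mu)\psi_2-|\psi_2|^2\psi_2,\qquad \psi_2'=-(1-\mu)\psi_1+|\psi_1|^2\psi_1. \tag{14}$$

Its soliton, found in [8], is $(\psi_1,\psi_2)=2\sqrt\rho\,(\cos\frac\theta2,\sin\frac\theta2)$, where

$$\rho=\frac{\cos\theta-\mu}{1+\cos^2\theta},\qquad \tan\frac\theta2=\sqrt{\frac{1-\mu}{1+\mu}}\,\tanh\!\Big[\sqrt{1-\mu^2}\,(s-s_0)\Big]. \tag{15}$$

The angle obeys $\theta'=2(\cos\theta-\mu)$ and increases from $-\theta_\mu$ to $\theta_\mu=\arccos\mu$. We define

$$\theta_{\rm w}=\frac{\sigma\pi}2+2\arctan\alpha,\qquad \nu(\vartheta)=\frac43\int_\vartheta^{\theta_\mu}\frac{\cos\theta-\mu}{1+\cos^2\theta}\,d\theta .$$

Equation (5) shows that $(\lambda_*-2)/(2\gamma)\to\cos\theta_{\rm w}=-2\sigma\alpha/(1+\alpha^2)$ as $\gamma\to0$.

**Theorem 5.** *Fix $\sigma$, $\alpha$ and $\mu$, and let $\gamma\to0$. Then $N_{\rm b}/\gamma\to\nu(-\theta_\mu)$. All bulk ground states satisfy*

$$\begin{pmatrix}\xi_{1,n}\\ \xi_{2,n}\end{pmatrix}=(-1)^n\sqrt{\frac\gamma3}\begin{pmatrix}\psi_1+\psi_2\\ \psi_1-\psi_2\end{pmatrix}\!(2\gamma n)\,\cos(\tau-\tau_0)+o(\sqrt\gamma), \tag{16}$$

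*uniformly in $n$ and $\tau$, for suitable shifts $s_0$ and $\tau_0$. If $\mu<\cos\theta_{\rm w}$, then $N_{\rm e}/\gamma\to\nu(\theta_{\rm w})$. All edge ground states then satisfy (16), with $s_0$ determined by $\theta(0)=\theta_{\rm w}$.*

The proof is in Appendix C. The three boundaries of the table give $\theta_{\rm w}=\pi/2$, $-\pi/2$ and $0$. The profiles of [8] are therefore the small-gap limits of the states of Theorems 1 and 2.

## VI. Conclusions & Future Challenges

The edge states predicted by the Dirac approximation exist as exact lattice solutions at every dimerization. They arise because, below the frequency (5), the wall increases the Green's function of every odd harmonic. The topological character of the boundary decides how the family ends at the threshold: at a linear mode, or at finite amplitude. For small gaps the threshold is exact, and the finite-amplitude family ends by releasing a bulk breather from the wall.

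Several questions remain. We have not addressed stability, uniqueness or finite chains. Theorem 3 does not give a value of $\gamma_0$, and it does not exclude breathers with action above the bulk level. We do not know how far the threshold stays sharp as $\gamma$ grows. The frequencies $\Omega\le2/3$, which enter the gap for $\gamma>7/9$, are not covered. For a hardening force, the higher harmonics in (12) have the unfavorable sign, so a further argument would be needed.

## Appendix A: Green's functions

Put $\Delta=2-\Lambda$. The equations for $\varphi$ at sites $0$ and $1$ are

$$\Delta\varphi_0=(a+b/z)\varphi_1,\qquad \Delta\varphi_1=(a+bz)\varphi_0 .$$

Hence $ab(z+1/z)=\Delta^2-a^2-b^2$. So $-1<z<0$ in the gap, and $0<z<1$ for $\Lambda>4$. Let

$$d=\Delta^2+a^2-b^2=a\big[(a+bz)+(a+b/z)\big].$$

This has the sign of $\sigma$ in the gap and is positive for $\Lambda>4$. The two equations and the normalization give $\varphi_0\varphi_1=a\Delta/d$ and $\varphi_0^2-\varphi_1^2=ab(1/z-z)/d$. Since $(B\varphi)(B\tilde\varphi)=(1+\alpha^2)\varphi_0\varphi_1-\alpha$, we obtain

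$$w=\frac{a^2b\,(1/z-z)}{d},\qquad p=\frac{P(\Delta)}{a^2b\,(z-1/z)},\qquad P(\Delta)=\alpha d-a(1+\alpha^2)\Delta. \tag{17}$$

By reflection symmetry, $\tilde\varphi$ also solves $K\tilde\varphi=\Lambda\tilde\varphi$, and $w$ is the Wronskian of $\varphi$ and $\tilde\varphi$. This gives the formula for $G$. Subtracting the multiple of $\varphi$ that restores the boundary condition gives $G_\alpha$.

For part 1, note that $P$ is convex and $P(\pm2\gamma)=\mp2\gamma a(1\mp\sigma\alpha)^2$. Its smallest root is $2-\lambda_*\in[-2\gamma,2\gamma]$. So in the gap $P$ has the sign of $\Lambda-\lambda_*$, while $z-1/z>0$.

For part 2, $\Lambda>4$ gives $P\ge a|\Delta|$ and $z-1/z<0$. As $\Lambda\to\infty$, both $ab/z$ and $d$ are asymptotic to $\Lambda^2$. Hence $w\to a$ and $|p|\ge c/\Lambda$.

For part 3, $p$ vanishes in the open gap only if $\alpha<1$ and $\Lambda=\lambda_*$. Then $B\varphi=0$ or $B\tilde\varphi=0$. The first alternative forces $w<0$ and the second forces $w>0$. By (17), $w$ has the sign of $-\sigma$.

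For part 4, write $K=2-J$ or $K_\alpha=2-J$. The matrix $J$ is tridiagonal and nonnegative, with row sums at most $2$. The bound follows by summing the Neumann series from order $|i-j|$ onward. ∎

## Appendix B: Proof of Theorem 3

Assume that $\gamma\le1/9$, that $\lambda\ge\lambda_*$, and that a breather $x$ of the semi-infinite chain has $N:=N(x)\le N_{\rm b}$. All constants are independent of $\gamma,\sigma,\alpha,\lambda$ and $x$. Theorem 1 and Eq. (4) give $\|x\|_\infty\le C\gamma^{1/4}$.

**Step 1: behavior near the wall.** Write $x_j=\mathrm{Re}(\hat x_je^{i\tau})+x_j^\perp$, where $x^\perp$ contains the higher harmonics, and set $\hat x_0=\alpha\hat x_1$. Define

$$E=\sup_{j\ge1}e^{-j/2}\|x_j\|,\qquad \hat E=\sup_{j\ge0}e^{-j/2}|\hat x_j| .$$

The source $h=D_\alpha^T(D_\alpha x)^3$ obeys

$$\|h_j\|\le C\min\big(\gamma^{1/2}Ee^{j/2},\,E^3e^{3j/2}\big).$$

Since $9\lambda>16$, Lemma 1(4) gives $\|x_j^\perp\|\le C\sum_i7^{-|i-j|}\|h_i\|$. As $e^{3/2}<7$, the function $x_j^\perp$ obeys the same bound as $h_j$.

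The first harmonic satisfies $k_j\hat x_{j+1}=(2-\lambda)\hat x_j-k_{j-1}\hat x_{j-1}-\hat h_j$. This gives $\hat E\le|\hat x_1|+\frac23\hat E+C\gamma^{1/2}E$. We also have $E\le\hat E+C\gamma^{1/2}E$, so $E\le C|\hat x_1|$ for small $\gamma$. After a time shift, $\hat x_1=\varepsilon$ with $0<\varepsilon\le C\gamma^{1/4}$, and

$$\|x_j\|\le C\varepsilon e^{j/2},\qquad x_1=\varepsilon\cos\tau+O(\varepsilon^3). \tag{18}$$

**Step 2: extension to the infinite chain.** Let $X$ be $x$ extended by zero to $j\le0$. Let $f_j^+=r_j^3$ for $j\ge1$ and $f_j^+=0$ otherwise. Put $\zeta=\delta_0-\alpha\delta_1$, where $\delta_i$ is the unit sequence at site $i$. Then

$$LX=D^Tf^+-a\varepsilon\cos\tau\,\zeta+q,\qquad q=(1-\alpha)x_1^3\,\delta_1-ax_1^\perp\zeta=O(\varepsilon^3). \tag{19}$$

Set $Y=a\varepsilon\cos\tau\,G\zeta$ with $\Lambda=\lambda$, so that $L(X+Y)=D^Tf^++q$. Formula (6) gives $\zeta\cdot G\zeta=p+\alpha/a$. Therefore

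$$\langle X,LX\rangle\ge N+\tfrac12a\alpha\varepsilon^2,\qquad\langle X,LY\rangle=-\tfrac12a\alpha\varepsilon^2,\qquad\langle Y,LY\rangle=\tfrac12a^2\varepsilon^2\Big(p+\frac\alpha a\Big).$$

Since $p\ge0$ by Lemma 1(1),

$$\langle X+Y,L(X+Y)\rangle\ge N+\tfrac12a^2\varepsilon^2p\ge N. \tag{20}$$

**Step 3: a local correction.** Put $Z^0=-\lambda^{-1}\partial_\tau^{-2}q$ and $g^0=kDZ^0$. Then $LZ^0=D^Tg^0-q$. Both functions are $O(\varepsilon^3)$ and are supported in $|j|\le1$.

Next, for $M\ge1$ and an integer $\ell\ge2$, define

$$\chi_j=-M\Big(1-\frac{|j|}\ell\Big)_+\cos\frac{\pi j}2,\qquad Z^1=\varepsilon^3\cos\tau\,D^T\chi,\qquad g^1=\varepsilon^3\cos\tau\,(kDD^T-\lambda)\chi .$$

By (9), $LZ^1=D^Tg^1$. Also $BZ^1=(1+\alpha)M\varepsilon^3\cos\tau$. If $\gamma\le1/\ell$, then $\|g_j^1\|\le CM\varepsilon^3/\ell$, because $\chi_{j-1}+\chi_{j+1}=O(M/\ell)$. The support of $g^1$ lies in $|j|\le\ell$.

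Let $Z=Z^0+Z^1$, $g=g^0+g^1$ and $f=f^++g$. Then $L(X+Y+Z)=D^Tf$, and (18) and (20) give

$$Q(f)\ge N+2\langle Z,D^Tf^++q\rangle+\langle Z,LZ\rangle\ge N-C_{M,\ell}\,\varepsilon^6. \tag{21}$$

**Step 4: the correction lowers $I$.** By (19),

$$\langle DX,g^1\rangle=\langle LX,Z^1\rangle\le-\tfrac12aM\varepsilon^4+C_{M,\ell}\,\varepsilon^6 .$$

The bond $j=0$ contributes $O(M\varepsilon^4/\ell)$ to this pairing, and on all other bonds $(DX)_j=(f_j^+)^{1/3}$. The pairing of $(f^+)^{1/3}$ with $g^0$ is $O(\varepsilon^4)$. Now use $I(f^+)\le N$ and the inequality

$$|u+g|^{4/3}\le|u|^{4/3}+\tfrac43u^{1/3}g+C|g|^{4/3}.$$

We obtain

$$I(f)\le N+\varepsilon^4\Big[-\tfrac23aM+C+\frac{CM}{\ell}+\frac{CM^{4/3}}{\ell^{1/3}}\Big]+C_{M,\ell}\,\varepsilon^6 .$$

Choose $M$, and then $\ell$, so that the bracket is at most $-2$. Then choose $\gamma_0\le1/\ell$ so small that $C_{M,\ell}\,\varepsilon^2<1$. With (21), this gives $I(f)<N-\varepsilon^4<Q(f)$. Hence $N_{\rm b}\le I^3/Q^2<I<N$, a contradiction. ∎

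## Appendix C: Proof of Theorem 5

**Step 1: bounds.** By Appendix A, at $\Lambda=\lambda$ and as $\gamma\to0$,

$$z=-1+2\gamma\sqrt{1-\mu^2}+O(\gamma^2),\qquad w\to-\sigma\sqrt{1-\mu^2},\qquad p\to\frac{(1+\alpha^2)(\mu-\cos\theta_{\rm w})}{2\sqrt{1-\mu^2}} .$$

Also $|B\varphi|\ge|pw|/\sqrt2$. So in both cases of the theorem, the kernel (7) is bounded by $Ce^{-c\gamma|i-j|}$, with constants independent of $\gamma$.

Ground states have $N\le C\gamma$, so Hölder's inequality gives $\|x\|_\infty\le C\gamma^{-1/4}N^{3/4}\le C\sqrt\gamma$. The bound $\|x\|_\infty\le C\gamma^{-1}\|x\|_\infty^3$ gives $\|x\|_\infty\ge c\sqrt\gamma$. By Lemma 1(4), the higher harmonics are $O(\gamma^{3/2})$.

**Step 2: local limits.** Write the complex amplitudes of the first harmonics of $(\xi_{1,n},\xi_{2,n})$ as $(-1)^n\sqrt\gamma\,(U_n,V_n)$. With $\mathcal C(u)=\frac34|u|^2u$, Eq. (3) gives

$$\begin{aligned}(1+\gamma)V_{n-1}-(1-\gamma)V_n-2\gamma\mu U_n&=\gamma\big[\mathcal C(U_n+V_{n-1})+\mathcal C(U_n-V_n)\big]+O(\gamma^2),\\ (1+\gamma)U_{n+1}-(1-\gamma)U_n-2\gamma\mu V_n&=\gamma\big[\mathcal C(U_{n+1}+V_n)-\mathcal C(U_n-V_n)\big]+O(\gamma^2).\end{aligned} \tag{22}$$

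So $U$ and $V$, interpolated in $s=2\gamma n$, are bounded and uniformly Lipschitz. Around any sequence of centers they converge locally along a subsequence. In the limit, $\psi_{1,2}=\frac{\sqrt3}2(U\pm V)$ solve (14).

At the wall, the equation of the first particle holds with the ghost value $x_0=\alpha x_1$, up to $O(\gamma^{3/2})$. The limit therefore satisfies $U(0)=\alpha V(0)$ if $\sigma=-1$, and $V(0)=-\alpha U(0)$ if $\sigma=+1$. In both cases this means $\theta(0)=\theta_{\rm w}$.

Passing to Riemann sums gives

$$\liminf\frac N\gamma\ge\frac13\int\big(|\psi_1|^4+|\psi_2|^4\big)\,ds. \tag{23}$$

Contributions from centers whose distance in $s$ diverges add up. In particular, each limit is Lipschitz and lies in $L^4$, so it decays at infinity.

The quantity $\mathrm{Im}(\bar\psi_1\psi_2)$ is conserved by (14), so it vanishes, and the limit is real up to a constant phase. The conserved quantity $(\mu-1)\psi_1^2+(\mu+1)\psi_2^2+\frac12(\psi_1^4+\psi_2^4)$ vanishes too. In polar form this gives the expression for $\rho$ in (15), and then $\theta'=2(\cos\theta-\mu)$. So every nonzero limit is a soliton (15). The right side of (23) equals $\nu(-\theta_\mu)$ on the line, and $\nu(\theta_{\rm w})$ on the half-line.

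**Step 3: upper bounds.** Let $\nu$ denote the relevant one of these two values. Let $X$ be the real amplitude of the leading term in (16), for the corresponding soliton. Put $\Phi=(DX)^3$, with $\Phi_0=0$ on the semi-infinite chain.

By Taylor expansion as in (22), the residual $(K-\lambda)X-\frac34D^T\Phi$ is $O(\gamma^{5/2}e^{-c\gamma|j|})$. The only exception is the particle at the wall, where it is $O(\gamma^{3/2})$. The residual thus has $\ell^1$ norm $O(\gamma^{3/2})$, and Step 1 gives $\frac34GD^T\Phi=X+O(\gamma^{3/2})$ uniformly. On the semi-infinite chain, $K$ and $G$ stand for $K_\alpha$ and $G_\alpha$.

Take $f=\Phi\cos^3\tau$. Since $\sum|\Phi_j|=O(\gamma^{1/2})$ and $\sum\Phi_j^2=O(\gamma^2)$, both $Q(f)$ and $I(f)$ equal

$$\tfrac38\sum_j|\Phi_j|^{4/3}+O(\gamma^2)=\gamma\nu+O(\gamma^2).$$

So the ground-state level is at most $\gamma\nu+O(\gamma^2)$.

**Step 4: conclusion.** On the infinite chain, center the ground states at their peaks. The limit is nonzero by Step 1, and by (23) it exhausts the upper bound. If (16) failed to hold uniformly, a second nonzero limit would appear around distant centers, and the bound would be exceeded.

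On the semi-infinite chain, a nonzero limit around centers with $s\to\infty$ would contribute $\nu(-\theta_\mu)>\nu(\theta_{\rm w})$, which is impossible. So the limit at the wall is nonzero. It is the truncated soliton, and the convergence is uniform. These arguments apply to every sequence $\gamma\to0$, which proves the theorem. ∎

## References

[1] R. Livi, M. Spicci and R. S. MacKay, Nonlinearity **10**, 1421 (1997).

[2] G. James and P. Noble, Physica D **196**, 124 (2004).

[3] G. Arioli and A. Szulkin, Ann. Sci. Math. Québec **22**, 97 (1998).

[4] A. Pankov, *Travelling Waves and Periodic Oscillations in Fermi-Pasta-Ulam Lattices* (Imperial College Press, 2005).

[5] S. Aubry, G. Kopidakis and V. Kadelburg, Discrete Contin. Dyn. Syst. B **1**, 271 (2001).

[6] D. A. Smirnova, L. A. Smirnov, D. Leykam and Y. S. Kivshar, Laser Photonics Rev. **13**, 1900223 (2019).

[7] A. Hofstrand, H. Li and M. I. Weinstein, J. Nonlinear Sci. **33**, 59 (2023).

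[8] R. Chaunsali, P. G. Kevrekidis, D. Frantzeskakis and G. Theocharis, *Dirac solitons and topological edge states in the β-Fermi-Pasta-Ulam-Tsingou dimer lattice*, arXiv:2212.02134.

[9] G. G. Naumis, I. I. Salgado and J. Fujioka, arXiv:2611.04049.

[10] W. Borrelli, E. Danesi, S. Dovetta and L. Tentarelli, arXiv:2512.24089.

[11] Y. S. Kivshar, F. Zhang and S. Takeno, Physica D **113**, 248 (1998).

[12] R. Chaunsali, H. Xu, J. Yang, P. G. Kevrekidis and G. Theocharis, Phys. Rev. B **103**, 024106 (2021).

[13] H. Song and H. Xu, arXiv:2606.10252.

[14] G. Arioli, H. Koch and S. Terracini, Commun. Math. Phys. **255**, 1 (2005).

[15] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[16] T. Dohnal, M. Plum and W. Reichel, Commun. Math. Phys. **308**, 511 (2011).
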